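\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notan}{Notation}

\begin{document}

\title{Short proofs for noncommutative $C^k$ functions\\ and derivatives of operator functions}
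\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikitopoulos defined a space $NC^k(\R)$ of functions $f$ for which $a\mapsto f(a)$ is Fr\'echet $C^k$ on the self-adjoint part of every unital $C^*$-algebra, with derivatives given by multiple operator integrals. He showed that it contains the Besov space $\dot B_1^{k,\infty}(\R)$ and the H\"older spaces $C^{k,\e}_{\loc}(\R)$, and that it lies strictly between the localized Wiener space and $C^k(\R)$. We reprove these results in full, mainly from two short lemmas. One says that a self-adjoint operator may be substituted for a scalar variable in a vector-valued integral identity. It supplies all the operator integration theory required, on Hilbert spaces of any dimension. The other is a Cauchy estimate for the tensor norm of a divided difference, obtained by moving the nodes apart in the complex plane and using the mean value property. It replaces Peller's theorem and the theory of Besov spaces.

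\medskip
\noindent\textbf{Keywords:} operator function, Fr\'echet derivative, divided difference, multiple operator integral

\noindent\textbf{MSC (2020):} 47A60, 47A56, 26E15, 46E35
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{notan}
An integer $k\ge1$ is fixed throughout.
\begin{enumerate}[(a)]
\item For a unital $C^*$-algebra $\cA$ with self-adjoint part $\cA_{\sa}$ and a continuous $f\colon\R\to\C$, the \emph{operator function} $f_{\cA}\colon\cA_{\sa}\to\cA$ sends $a$ to $f(a)$. We write $D^j$ for the $j$th Fr\'echet derivative and $\partial_b$ for the derivative in the direction $b$.
\item $H$ is a complex Hilbert space of arbitrary dimension, with inner product linear in the first slot. The spectral measure of $a\in B(H)_{\sa}$ is $P^a$.
\item $f^{[j]}$ is the $j$th divided difference of $f$, a function of $\bl=(\lambda_0,\dots,\lambda_j)$; see Section~\ref{sec.dd}.
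\item $\hat g(\xi)=\int_\R e^{-ix\xi}g(x)\,dx$ is the Fourier transform, and $\check g$ is the inverse transform.
\end{enumerate}
\end{notan}

The derivatives of an operator function are easy to find when $f$ is a polynomial. Extending the formula to rougher $f$ takes two estimates: the operator norm of the $j$th derivative must be bounded by a tensor norm of $f^{[j]}$, and that tensor norm must be bounded in terms of the smoothness of $f$. This paper gives a short proof of each, and with them new proofs of both main theorems of E.~A.~Nikitopoulos's paper \cite{N}.

\subsection{Background}

Differentiating operator functions by polynomial approximation goes back to Yu.~L.~Daletskii and S.~G.~Krein \cite{DK}, who assumed $f\in C^{2k}(\R)$. V.~V.~Peller \cite{Peller} and N.~A.~Azamov, A.~L.~Carey, P.~G.~Dodds, and F.~A.~Sukochev \cite{ACDS} defined multiple operator integrals (MOIs) on separable Hilbert spaces by separating the variables of the integrand. Peller also proved the tensor norm estimate for divided differences of Besov functions; a detailed proof occupies Appendix~A of \cite{Nder}. Nikitopoulos extended MOIs to non-separable spaces in \cite{Nmoi}, and in \cite{N} he combined them with polynomial approximation to treat all unital $C^*$-algebras.

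Two later papers are close to this one. R.~Ferydouni and D.~D.~Spiegel \cite{FS} streamline the non-separable theory of double operator integrals, working through Hilbert--Schmidt operators and trace duality. Nikitopoulos's lexicographic functional calculus \cite{Nlfc} avoids MOIs by extending the polynomial formulas by continuity, in any norm for which an operator norm bound on polynomials is available. With the Varopoulos norm, which is defined by sums of products of \emph{continuous} functions, this gives differentiability on a subspace $VC^k(\R)$ of $NC^k(\R)$ that contains the Besov and H\"older classes. To reach Theorem~\ref{thm.der} below along that route, one still needs the bound for integrals of products of \emph{Borel} functions, and the identification of the limit with a MOI. Here both come from one lemma.

\subsection{Main results}

Let $K\subseteq\R$ be compact. A \emph{decomposition} of $\varphi\colon K^{j+1}\to\C$ is a formula
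\begin{equation}\label{eq.dec}
\varphi(\bl)=\int_\Sigma u_0(\lambda_0,s)\cdots u_j(\lambda_j,s)\,\rho(ds)\qquad\text{for all }\bl\in K^{j+1},
\end{equation}
where $\rho$ is a finite positive measure and each $u_l\colon K\times\Sigma\to\C$ is product measurable with $|u_l|\le1$. Its \emph{mass} is $\rho(\Sigma)$. Let $\|\varphi\|_r\in[0,\infty]$ be the infimum of the masses of decompositions of $\varphi$ on $[-r,r]^{j+1}$. This is the integral projective tensor norm of \cite{N}, as we check in Section~\ref{sec.tensor}.

\begin{defi}[The Space $NC^k(\R)$, \cite{N}]
A function $f\in C^k(\R)$ belongs to $NC^k(\R)$ if there are polynomials $q_n$ with $\|(f-q_n)^{[j]}\|_r\to0$ for every $r>0$ and $0\le j\le k$.
\end{defi}

The following are the two main theorems of \cite[Section~1.2]{N}. The function spaces in the first are recalled in Section~\ref{sec.ex}, and the MOI in the second is constructed in Section~\ref{sec.moi}.

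\begin{thm}[Size of $NC^k(\R)$]\label{thm.size}
For every $\e>0$,
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item $\dot B_1^{k,\infty}(\R)\subseteq NC^k(\R)$,
\item $C^{k,\e}_{\loc}(\R)\subseteq NC^k(\R)$,
\item $W_k(\R)_{\loc}\subsetneq NC^k(\R)\subsetneq C^k(\R)$.
\end{enumerate}
\end{thm}

\begin{thm}[Derivative Formula]\label{thm.der}
Let $\cA$ be a unital $C^*$-subalgebra of a von Neumann algebra $\cM\subseteq B(H)$, and let $f\in NC^k(\R)$. Then $f_{\cA}\in C^k(\cA_{\sa};\cA)$, and for $a,b_1,\dots,b_k\in\cA_{\sa}$,
\begin{equation}\label{eq.main}
\partial_{b_1}\cdots\partial_{b_k}f_{\cA}(a)=\sum_{\pi\in S_k}\int_{\sigma(a)}\!\cdots\int_{\sigma(a)}f^{[k]}(\bl)\,P^a(d\lambda_0)\,b_{\pi(1)}\,P^a(d\lambda_1)\cdots b_{\pi(k)}\,P^a(d\lambda_k).
\end{equation}
\end{thm}

Since $H$ is arbitrary, this covers every unital $C^*$-algebra, for instance with $\cM=\cA^{**}$.

We keep the polynomial approximation scheme of \cite{DK,N} and the dyadic splitting of \cite{Peller}. The substantial steps within that outline are replaced as follows.
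\begin{itemize}
\item \emph{Operator integrals.} In \cite{N}, the MOI is shown to be well defined in stages: for finite-rank $b_l$; for separable $H$, by an operator-valued convergence theorem; and in general, by ultraweak continuity \cite{Nmoi} or by compression to a separable subspace. We instead substitute $a$ for one variable at a time (Lemma~\ref{lem.sub}), using only the scalar theorems of Fubini and Lebesgue.
\item \emph{Inclusions.} In \cite{N}, these rest on Peller's theorem, on embedding and norm equivalence theorems for Besov spaces, and on a separate approximation argument for Wiener functions. We derive them all from one Cauchy estimate (Lemma~\ref{lem.cauchy}). We know of no earlier use of its proof.
\item \emph{Strictness.} In \cite{N}, this uses stationary phase, Schatten estimates for Taylor remainders, and a counterexample theorem of \cite{PSST}. We use two classical computations, with Rudin--Shapiro polynomials and with the Hilbert matrix.
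\end{itemize}
Only textbook analysis is assumed. The proofs of the two theorems are independent, so a reader interested in Theorem~\ref{thm.der} alone may skip Section~\ref{sec.nc}.

\section{Preliminaries}

\subsection{Divided differences}\label{sec.dd}

Put $f^{[0]}=f$ and, at distinct nodes,
\begin{equation}\label{eq.rec}
f^{[j]}(\lambda_0,\dots,\lambda_j)=\frac{f^{[j-1]}(\lambda_0,\lambda_2,\dots,\lambda_j)-f^{[j-1]}(\lambda_1,\lambda_2,\dots,\lambda_j)}{\lambda_0-\lambda_1}.
\end{equation}
For $f\in C^j(\R)$, the classical formulas of Lagrange and of Hermite--Genocchi \cite[Section~4.7]{DL} read
\begin{align}
f^{[j]}(\bl)&=\sum_{l=0}^j f(\lambda_l)\prod_{p\ne l}\frac1{\lambda_l-\lambda_p},\label{eq.lag}\\
f^{[j]}(\bl)&=\int_{\{t_l\ge0,\ t_0+\dots+t_j=1\}}f^{(j)}(t_0\lambda_0+\dots+t_j\lambda_j)\,dt_1\cdots dt_j.\label{eq.hg}
\end{align}
The second extends $f^{[j]}$ to a symmetric continuous function on $\R^{j+1}$ with $f^{[j]}(x,\dots,x)=f^{(j)}(x)/j!$, and \eqref{eq.rec} then holds whenever $\lambda_0\ne\lambda_1$. If $f$ is entire, \eqref{eq.hg} defines an entire function on $\C^{j+1}$, and \eqref{eq.lag} persists at distinct complex nodes by the identity theorem. Finally, \eqref{eq.rec} and the geometric sum give, for $p_n(x)=x^n$,
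\begin{equation}\label{eq.mono}
p_n^{[j]}(\bl)=\sum_{\gamma_0+\dots+\gamma_j=n-j}\lambda_0^{\gamma_0}\cdots\lambda_j^{\gamma_j},
\end{equation}
where the $\gamma_l$ are nonnegative integers.

\subsection{The tensor norm}\label{sec.tensor}

The definition in \cite[Section~2.2]{N} allows a $\sigma$-finite $\rho$ and factors that are merely bounded for each $s$. It assigns the cost $\int w\,d\rho$, where $w(s)=\prod_l\sup|u_l(\cdot,s)|$. (The suprema are measurable for the completion of $\rho$ by the measurable projection theorem. This makes that definition meaningful and plays no other role here.) Given such a formula with finite cost, complete $\rho$, discard $\{w=0\}$, divide each factor by its supremum, and replace $\rho$ with $w\rho$. The result is a decomposition in our sense whose mass is the original cost, and the operator integral \eqref{eq.moi} below is unchanged. Conversely, the cost of \eqref{eq.dec} is at most its mass. So the two norms agree.

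Clearly $\|\varphi\|_r$ increases with $r$ and dominates $|\varphi|$ on $[-r,r]^{j+1}$. For continuous $\varphi$ of one variable it equals $\max_{[-r,r]}|\varphi|$. Taking disjoint unions of measure spaces shows that
\begin{equation}\label{eq.subadd}
\Big\|\sum_n\varphi_n\Big\|_r\le\sum_n\|\varphi_n\|_r
\end{equation}
for every pointwise convergent series.

By monotonicity in $r$, a function $f\in C^k(\R)$ is in $NC^k(\R)$ as soon as, for each fixed $r$, polynomials $q$ can make $\max_{j\le k}\|(f-q)^{[j]}\|_r$ arbitrarily small. This condition involves only $f|_{[-r,r]}$. Hence membership is \emph{local}: a function that agrees on each bounded interval with some member of $NC^k(\R)$ is itself a member.

\section{The space \texorpdfstring{$NC^k(\R)$}{NCk(R)}}\label{sec.nc}

\subsection{A Cauchy estimate}

Formula \eqref{eq.lag} would separate the variables if its denominators stayed away from the real axis. We arrange this by moving the nodes to different heights, and we recover the original value by averaging.

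\begin{lem}[Cauchy Estimate]\label{lem.cauchy}
Let $g$ be entire, let $r,\delta>0$, and suppose $|g(z)|\le M$ whenever $\dist(z,[-r,r])\le\delta$. Then
\[
\|g^{[j]}\|_r\le(4e/\delta)^jM\qquad\text{for all }j\ge0.
\]
\end{lem}

\begin{proof}
We may assume $j\ge1$ and $M=1$. Put $h=\delta/j$. For $\bl\in[-r,r]^{j+1}$, the function
\[
\zeta\mapsto(1-\zeta^2)^j\,g^{[j]}(\lambda_0,\lambda_1+h\zeta,\dots,\lambda_j+jh\zeta)
\]
is entire, so its value at $0$ is its mean over the unit circle $\T$. For $\zeta\in\T\setminus\{\pm1\}$ the nodes have distinct imaginary parts. Thus \eqref{eq.lag} gives
\begin{equation}\label{eq.mean}
g^{[j]}(\bl)=\sum_{l=0}^j\int_\T g(\lambda_l+lh\zeta)\prod_{p\ne l}\frac{1-\zeta^2}{\lambda_l-\lambda_p+(l-p)h\zeta}\,\frac{|d\zeta|}{2\pi}.
\end{equation}
If $w\notin\R$ and $\kappa$ is the sign of $\im w$, then for $x,y\in\R$,
\begin{equation}\label{eq.laplace}
\frac1{x-y+w}=-i\kappa\int_0^\infty e^{i\kappa tx}\,e^{-i\kappa ty}\,e^{i\kappa tw}\,dt,
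\qquad\text{and}\qquad\int_0^\infty|e^{i\kappa tw}|\,dt=\frac1{|\im w|}.
\end{equation}
Use this on each denominator in \eqref{eq.mean}, with its own variable $t_p$. The integrand becomes a product of $g(\lambda_l+lh\zeta)$, unimodular exponentials in the separate variables $\lambda_0,\dots,\lambda_j$, and a Borel function of $s=(l,\zeta,(t_p))$ alone. Put the phase of that function into one factor and its modulus into the measure. Since $|g(\lambda_l+lh\zeta)|\le1$, this is a decomposition of $g^{[j]}$. Since $|1-\zeta^2|=2|\im\zeta|$ on $\T$, its mass is
\[
\sum_{l=0}^j\prod_{p\ne l}\frac2{|l-p|\,h}=\Big(\frac2h\Big)^j\sum_{l=0}^j\frac1{l!\,(j-l)!}=\frac{(4j/\delta)^j}{j!}\le\Big(\frac{4e}\delta\Big)^j.\qedhere
\]
\end{proof}

\begin{rem}
A weight that vanishes where the contour meets the singular line is a familiar device from Carleman's formula and from Newman's proof of the prime number theorem \cite{Newman}. Formula \eqref{eq.laplace} is the scalar form of Heinz's solution of the Sylvester equation \cite{Heinz}.
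\end{rem}

\subsection{Besov, H\"older, and Wiener functions}\label{sec.ex}

Fix $\eta\in C_c^\infty(\R)$ with $0\le\eta\le1$, $\supp\eta\subseteq[-2,2]$, and $\eta=1$ on $[-1,1]$. For $n\in\Z$, put $\eta_n(\xi)=\eta(2^{-n}\xi)-\eta(2^{1-n}\xi)$. The spaces in Theorem~\ref{thm.size} are the following.
\begin{itemize}
\item $\dot B_1^{k,\infty}(\R)$ consists of the tempered distributions $f$ with $\sum_{n\in\Z}2^{nk}\|\check\eta_n*f\|_\infty<\infty$.
\item $C^{k,\e}_{\loc}(\R)$ consists of the $f\in C^k(\R)$ such that $f^{(k)}$ is $\e$-H\"older on bounded intervals.
\item $W_k(\R)$ consists of the functions $x\mapsto\int e^{ix\xi}\mu(d\xi)$, where $\mu$ is a complex Borel measure with $\int|\xi|^k\,d|\mu|<\infty$. A function is in $W_k(\R)_{\loc}$ if on each bounded interval it agrees with one of these.
\end{itemize}
One criterion handles all three.

\begin{prop}[Dyadic Criterion]\label{prop.dyadic}
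Let $f_0$ be entire. For $n\ge1$, let $f_n$ be a bounded continuous function on $\R$ with $\supp\hat f_n\subseteq[-2^{n+1},2^{n+1}]$. If $\sum_{n\ge1}2^{nk}\|f_n\|_\infty<\infty$, then $f=\sum_{n\ge0}f_n$ belongs to $NC^k(\R)$.
\end{prop}

\begin{proof}
Let $n\ge1$ and $\tau=2^{n+2}$. Since $\eta(\cdot/\tau)=1$ near $\supp\hat f_n$,
\[
f_n(z)=\int_\R f_n(t)\,\tau\check\eta(\tau(z-t))\,dt\qquad(z\in\R).
\]
The function $\check\eta$ is entire, and integration by parts gives $\check\eta(z)=O\big(e^{2|\im z|}/(1+|z|^2)\big)$. So the formula extends $f_n$ to an entire function bounded by $C\|f_n\|_\infty$ on $\{|\im z|\le1/\tau\}$, where $C$ depends only on $\eta$. Lemma~\ref{lem.cauchy} with $\delta=1/\tau$ yields
\[
\|f_n^{[j]}\|_r\le C(16e)^j\,2^{nj}\|f_n\|_\infty\qquad(r>0).
\]
These bounds are summable in $n$ for $j\le k$. Evaluating on the diagonal shows that $\sum_{n\ge1}f_n^{(j)}$ converges uniformly. Hence $f\in C^k(\R)$, and $f^{[j]}=\sum_nf_n^{[j]}$ by \eqref{eq.hg}. By \eqref{eq.subadd}, the entire functions $g_N=\sum_{n\le N}f_n$ satisfy $\|(f-g_N)^{[j]}\|_r\to0$ for $j\le k$.

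Finally, the Taylor polynomials $q$ of $g_N$ converge to it locally uniformly on $\C$. Along them, $\|(g_N-q)^{[j]}\|_r\to0$ by Lemma~\ref{lem.cauchy} with $\delta=1$.
\end{proof}

\begin{proof}[Proof of the inclusions in Theorem~\ref{thm.size}]
(i) Take $f_0=\check\eta*f$ and $f_n=\check\eta_n*f$ for $n\ge1$. The function $f_0$ is entire because its Fourier transform has compact support. The series $\sum f_n$ converges to $f$ as a distribution, since its $N$th partial sum has Fourier transform $\eta(2^{-N}\cdot)\hat f$. So Proposition~\ref{prop.dyadic} applies.

(ii) We may assume $\e\le1$. By locality, we may multiply $f$ by a smooth cutoff and assume that $f$ has compact support and $f^{(k)}$ is $\e$-H\"older on $\R$. Take $f_n$ as in (i). All moments of $\check\eta_n=2^n\check\eta_0(2^n\cdot)$ vanish, because $\eta_n=0$ near $0$. Subtracting the degree $k$ Taylor polynomial of $f$ at $x$ inside the convolution therefore gives
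\[
|f_n(x)|\le C_f\int_\R|t|^{k+\e}|\check\eta_n(t)|\,dt=C_f'\,2^{-n(k+\e)}\qquad(n\ge1,\ x\in\R).
\]
Again the proposition applies.

(iii) By locality, we may assume $f(x)=\int e^{ix\xi}\mu(d\xi)$ is in $W_k(\R)$. Let $f_0$ be the part of the integral over $|\xi|<2$, and let $f_n$ be the part over $2^n\le|\xi|<2^{n+1}$. Then $f_0$ is entire and $\sum_{n\ge1}2^{nk}\|f_n\|_\infty\le\int|\xi|^k\,d|\mu|$, so $f\in NC^k(\R)$. The inclusion $NC^k(\R)\subseteq C^k(\R)$ holds by definition.
\end{proof}

\subsection{Proof that \texorpdfstring{$W_k(\R)_{\loc}\ne NC^k(\R)$}{the first inclusion is strict}}

We adapt the usual construction of a H\"older function whose Fourier series is not absolutely convergent \cite[Section~I.6]{Katz}. The Rudin--Shapiro polynomials are given by $U_0=V_0=1$ and
\[
U_{n+1}=U_n+z^{2^n}V_n,\qquad V_{n+1}=U_n-z^{2^n}V_n.
\]
By induction, $U_n$ has degree $2^n-1$ and coefficients $\pm1$, and $|U_n|^2+|V_n|^2=2^{n+1}$ on $\T$.

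\begin{prop}
The function $f(x)=\sum_{n\ge1}2^{-n(k+1)}e^{i2^nx}U_n(e^{ix})$ lies in $NC^k(\R)\setminus W_k(\R)_{\loc}$.
\end{prop}

\begin{proof}
The $n$th term $f_n$ has frequencies in $[2^n,2^{n+1})$, and $2^{nk}\|f_n\|_\infty\le2^{(1-n)/2}$. So $f\in NC^k(\R)$ by Proposition~\ref{prop.dyadic}. The Fourier coefficients of $f$ satisfy $|c_m|=2^{-n(k+1)}$ for $2^n\le m<2^{n+1}$, whence $\sum_m|m^kc_m|=\infty$.

Choose $\psi\in C_c^\infty(\R)$ whose translates by $2\pi\Z$ sum to $1$. If $f$ agreed near $\supp\psi$ with a function $\int e^{ix\xi}\mu(d\xi)$ in $W_k(\R)$, we would have
\[
2\pi(im)^kc_m=\int_\R\psi(x)f^{(k)}(x)e^{-imx}\,dx=\int_\R(i\xi)^k\,\hat\psi(m-\xi)\,\mu(d\xi).
\]
Since $\sup_\xi\sum_m|\hat\psi(m-\xi)|<\infty$, this would force $\sum_m|m^kc_m|<\infty$.
\end{proof}

\subsection{Proof that \texorpdfstring{$NC^k(\R)\ne C^k(\R)$}{the second inclusion is strict}}

The next proposition completes the proof of Theorem~\ref{thm.size}. The function is the one that \cite{N} takes from \cite{PSST}. We test its divided difference directly against the Hilbert matrix, in the spirit of the classical counterexamples for $|x|$ \cite{McIntosh,Davies}.

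\begin{prop}
Put $\omega(x)=(\log\log(e/x))^{-1/2}$ for $0<x<1$. Let $f$ be smooth on $\R\setminus\{0\}$, with $f(0)=0$ and $f(x)=x^{k-1}|x|\,\omega(|x|)$ for $0<|x|\le\frac12$. Then $f\in C^k(\R)$ and $\|f^{[k]}\|_{1/2}=\infty$. In particular, $f\notin NC^k(\R)$.
\end{prop}

\begin{proof}
In the variable $t=\log(e/x)$ we have $x\frac d{dx}=-\frac d{dt}$, and $(\log t)^{-1/2}$ tends to $0$ with all its derivatives as $t\to\infty$. Hence $x^j\omega^{(j)}(x)\to0$ as $x\downarrow0$ for every $j\ge0$, and $f^{(j)}(x)=o(|x|^{k-j})$ by Leibniz's rule. So $f\in C^k(\R)$ and $f^{(j)}(0)=0$ for $j\le k$.

It follows from \eqref{eq.rec} that $f^{[j]}(x,0,\dots,0)=f(x)/x^j$ for $x\ne0$ and $j<k$. With $x_m=e^{-m}$ for $m\ge1$, one more use of \eqref{eq.rec} gives
\[
A_{mn}:=f^{[k]}(x_m,-x_n,0,\dots,0)=\frac{x_m\omega(x_m)-x_n\omega(x_n)}{x_m+x_n}.
\]
This matrix is antisymmetric. As $\omega$ is increasing, $A_{mn}\ge\frac{e-1}{e+1}\,\omega(x_n)\ge\frac13\omega(x_N)$ for $m<n\le N$. Therefore
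\begin{equation}\label{eq.lower}
\sum_{\substack{m,n\le N\\ m\ne n}}\frac{A_{mn}}{n-m}\ge\frac{2\,\omega(x_N)}3\sum_{d=1}^N\frac{N-d}d\ge\frac{2N(\log N-1)}{3\sqrt{\log(N+1)}}.
\end{equation}
On the other hand, if $|\alpha_m|,|\beta_n|\le1$, then Cauchy--Schwarz and Parseval give Hilbert's inequality:
\[
\Bigg|\sum_{\substack{m,n\le N\\ m\ne n}}\frac{\alpha_m\beta_n}{n-m}\Bigg|=\Bigg|\frac1{2\pi}\int_0^{2\pi}(t-\pi)\sum_{m=1}^N\alpha_me^{-imt}\sum_{n=1}^N\beta_ne^{int}\,dt\Bigg|\le\pi N.
\]
Suppose $f^{[k]}$ had a decomposition \eqref{eq.dec} on $[-\frac12,\frac12]^{k+1}$. Taking $\alpha_m=u_0(x_m,s)$ and $\beta_n=u_1(-x_n,s)\prod_{l\ge2}u_l(0,s)$ and integrating in $s$, we would bound the left side of \eqref{eq.lower} by $\pi N\rho(\Sigma)$. This fails for large $N$, so $\|f^{[k]}\|_{1/2}=\infty$. The same norm is finite for polynomials by \eqref{eq.mono}, and hence for all members of $NC^k(\R)$.
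\end{proof}

\section{Derivatives of operator functions}

\subsection{Multiple operator integrals by substitution}\label{sec.moi}

Let $(\Sigma,\rho)$ be a finite measure space. Call $v\colon\Sigma\to H$ \emph{admissible} if it is bounded, its range is separable, and $\la v(\cdot),y\ra$ is measurable for each $y\in H$. The Riesz representation theorem defines $\int v\,d\rho\in H$ by $\la\int v\,d\rho,y\ra=\int\la v,y\ra\,d\rho$, and this vector has norm at most $\rho(\Sigma)\sup\|v\|$. Admissibility is preserved by bounded measurable scalar factors and by bounded operators, and the latter commute with the integral.

\begin{lem}[Substitution]\label{lem.sub}
Let $a\in B(H)_{\sa}$, let $u\colon\sigma(a)\times\Sigma\to\C$ be bounded and product measurable, and let $v$ be admissible. Then $s\mapsto u(a,s)v(s)$ is admissible, and
\[
\int_\Sigma u(\lambda,s)v(s)\,\rho(ds)=0\ \text{ for all }\lambda\in\sigma(a)
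\quad\Longrightarrow\quad
\int_\Sigma u(a,s)v(s)\,\rho(ds)=0.
\]
\end{lem}

\begin{proof}
Let $(e_n)$ be a finite or countable orthonormal basis of the closed span of $v(\Sigma)$. The closed span of the vectors $a^me_n$ $(m\ge0)$ is separable and reduces $a$, so it contains every $u(a,s)v(s)$. For $y\in H$, expanding $v(s)$ gives
\[
\la u(a,s)v(s),y\ra=\sum_n\int_{\sigma(a)}u(\lambda,s)\la v(s),e_n\ra\,\la P^a(d\lambda)e_n,y\ra.
\]
Each term is measurable in $s$, and the partial sums are bounded by $\sup|u|\,\sup\|v\|\,\|y\|$ by Bessel's inequality. This proves admissibility and lets us integrate in $s$ term by term. The hypothesis, paired with $e_n$, says that $\int u(\lambda,s)\la v(s),e_n\ra\,\rho(ds)=0$ for all $\lambda$. By Fubini's theorem, every term integrates to $0$.
\end{proof}

The use of Fubini's theorem against scalar spectral measures comes from the rank-one computation in \cite[Lemma~4.3]{ACDS}. Expanding the vector $v(s)$ removes the need to approximate the operators $b_l$, which is where the dimension of $H$ enters that argument.

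\begin{prop}[Construction of MOIs]\label{prop.moi}
Let $a\in B(H)_{\sa}$ and $b_1,\dots,b_j\in B(H)$, and let $\varphi$ have a decomposition \eqref{eq.dec} with $K=\sigma(a)$. The formula
\begin{equation}\label{eq.moi}
(I^a\varphi)[b_1,\dots,b_j]\,x=\int_\Sigma u_0(a,s)\,b_1\,u_1(a,s)\cdots b_j\,u_j(a,s)\,x\,\rho(ds)\qquad(x\in H)
\end{equation}
defines an operator of norm at most $\rho(\Sigma)\|b_1\|\cdots\|b_j\|$. This operator is independent of the decomposition and linear in $\varphi$.
\end{prop}

\begin{proof}
The integrand is admissible by Lemma~\ref{lem.sub}, and the norm bound is then immediate. Suppose that $\varphi=0$, so that
\[
\int_\Sigma u_0(\lambda_0,s)\cdots u_j(\lambda_j,s)\,x\,\rho(ds)=0\qquad\text{for all }\bl\in\sigma(a)^{j+1}.
\]
Substitute $a$ for $\lambda_j$, apply $b_j$, substitute $a$ for $\lambda_{j-1}$, apply $b_{j-1}$, and so on. The substitution for $\lambda_l$ is Lemma~\ref{lem.sub} with $\lambda_0,\dots,\lambda_{l-1}$ held fixed, $u=u_l$, and
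\[
v(s)=u_0(\lambda_0,s)\cdots u_{l-1}(\lambda_{l-1},s)\;b_{l+1}u_{l+1}(a,s)\cdots b_ju_j(a,s)\,x.
\]
After $j+1$ substitutions we find that \eqref{eq.moi} vanishes.

A linear combination of decompositions is a decomposition over the disjoint union of their measure spaces: put the phases of the coefficients into $u_0$ and their moduli into $\rho$. By the case $\varphi=0$, every linear relation among decomposed functions therefore holds among their integrals \eqref{eq.moi}. This gives both independence and linearity.
\end{proof}

The operator \eqref{eq.moi} is the MOI of \cite[Section~4.2]{N}, which is defined by the same matrix coefficients. Thus the summand in \eqref{eq.main} is $(I^af^{[k]})[b_{\pi(1)},\dots,b_{\pi(k)}]$.

\subsection{Proof of Theorem \ref{thm.der}}

\begin{proof}
For $g\in NC^k(\R)$ and $a\in\cA_{\sa}$, put $T_0g(a)=g(a)$ and
\[
T_jg(a)[b_1,\dots,b_j]=\sum_{\pi\in S_j}(I^ag^{[j]})[b_{\pi(1)},\dots,b_{\pi(j)}]\qquad(1\le j\le k).
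\]
This makes sense because $\|g^{[j]}\|_r$ is finite for polynomials, and hence on $NC^k(\R)$. By Proposition~\ref{prop.moi}, $T_jg(a)$ is a $j$-linear map $\cA_{\sa}^j\to B(H)$ that depends linearly on $g$, and
\begin{equation}\label{eq.bound}
\|T_jg(a)\|\le j!\,\|g^{[j]}\|_r\qquad\text{whenever }\|a\|\le r.
\end{equation}

The map $a\mapsto a^n$ is smooth, being the diagonal of a bounded $n$-linear map. Its derivative $\partial_{b_1}\cdots\partial_{b_j}$ is the coefficient of $t_1\cdots t_j$ in $(a+t_1b_1+\dots+t_jb_j)^n$. That coefficient is the sum of the words of length $n$ in which each $b_l$ occurs exactly once, namely
\[
\sum_{\pi\in S_j}\ \sum_{\gamma_0+\dots+\gamma_j=n-j}a^{\gamma_0}b_{\pi(1)}a^{\gamma_1}\cdots b_{\pi(j)}a^{\gamma_j}.
\]
By \eqref{eq.mono} and \eqref{eq.moi}, this equals $T_jp_n(a)[b_1,\dots,b_j]$. Hence $D^jq_{\cA}=T_jq$ for every polynomial $q$.

Now let $q_n$ be polynomials approximating $f$ as in the definition of $NC^k(\R)$. By \eqref{eq.bound}, applied to $f-q_n$, we have $D^j(q_n)_{\cA}\to T_jf$ uniformly on bounded sets for $0\le j\le k$. So $T_jf$ is continuous, and each $T_jf(a)$ takes values in the closed subspace $\cA$. Passing to the limit in the fundamental theorem of calculus gives
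\[
T_jf(a+b)-T_jf(a)=\int_0^1T_{j+1}f(a+tb)[b,\cdot,\dots,\cdot]\,dt\qquad(0\le j<k).
\]
Since $T_{j+1}f$ is continuous, it is the Fr\'echet derivative of $T_jf$. Therefore $f_{\cA}=T_0f$ belongs to $C^k(\cA_{\sa};\cA)$ and $D^kf_{\cA}=T_kf$, which is \eqref{eq.main}.
\end{proof}

\begin{rem}
Lemma~\ref{lem.sub} is needed only for the formula \eqref{eq.main}. For the assertion $f_{\cA}\in C^k(\cA_{\sa};\cA)$, it suffices that the $D^j(q_n)_{\cA}$ be uniformly Cauchy on bounded sets. This follows once every polynomial $\varphi(\bl)=\sum_\gamma c_\gamma\lambda_0^{\gamma_0}\cdots\lambda_j^{\gamma_j}$ satisfies
\[
\Big\|\sum_\gamma c_\gamma\,a^{\gamma_0}b_1\cdots b_ja^{\gamma_j}\Big\|\le\|\varphi\|_r\|b_1\|\cdots\|b_j\|\qquad(a\in B(H)_{\sa},\ \|a\|\le r).
\]
If $\sigma(a)$ is finite, then the operator on the left and the integral \eqref{eq.moi}, for any decomposition, both equal the finite sum $\sum_{\bl}\varphi(\bl)P^a(\{\lambda_0\})b_1\cdots b_jP^a(\{\lambda_j\})$. So the inequality holds for such $a$. They are norm dense in the ball of radius $r$ of $B(H)_{\sa}$, and the left side is continuous in $a$.
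\end{rem}

\end{document}
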